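\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poly}{\mathit{Poly}}
\newcommand{\Mono}{\mathit{Mono}}
\newcommand{\WR}{\mathit{WR}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp threshold for the continuum Widom-Rowlinson model\\ with non-integrable radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

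\begin{abstract}
We study the stationary Gibbs measures of the continuum Widom-Rowlinson model in $\R^d$ with $q$ colours and random radii. Dereudre and Houdebert proved that a polychromatic phase exists at small activity, and conjectured that for non-integrable radii only monochromatic phases remain at large activity. We determine exactly when their conjecture holds. For all radius laws and all proportions of colours there is a critical activity $z_c\in\,]0,\infty]$ such that a polychromatic phase exists for every $z<z_c$ and for no $z>z_c$. In the symmetric case with radius law $Q$, the threshold is finite if and only if
\[
Q(\{0\})<\frac1q\qquad\text{and}\qquad \liminf_{t\to\infty}\frac1{\log t}\int\min(r,t)^d\,Q(dr)>0,
\]
and a similar criterion holds without symmetry. So the conjecture is true for all non-integrable power laws without atom at $0$, and false in general, in every dimension. We also show that the polychromatic phase is unique at small activity, which gives exactly $q+1$ extremal phases when all the radii are non-integrable. In dimension one we solve the model, critical point included.
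\end{abstract}

\section{Introduction}

This paper is about the continuum Widom-Rowlinson model with random radii. Balls of $q$ colours are thrown in $\R^d$ according to independent Poisson processes, the colour $i$ having activity $z_i$ and radius law $Q_i$. The configuration is then conditioned to have no overlap between balls of different colours. We write $z_i=z\alpha_i$, keep the proportions $\alpha_i$ fixed, and ask how the set of stationary Gibbs measures depends on the total activity $z$.

The model with two colours and deterministic radii goes back to Widom and Rowlinson \cite{WR}. Its phase transition was proved by Ruelle \cite{Ruelle}, and again by percolation methods in \cite{CCK,GH}. For integrable radii, that is when $\int r^dQ_i(dr)<\infty$, the picture is similar: there is uniqueness at small activity \cite{HTH,BL}, and in the symmetric case in dimension $d\ge2$ there are $q$ ordered phases at large activity \cite{H}.

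Non-integrable radii were investigated by Dereudre and Houdebert \cite{DH15,DH}. A Poisson process of one colour then covers the space, and so it is a Gibbs measure at every activity. They proved that for small $z$ there is also a polychromatic Gibbs measure, hence at least $q+1$ extremal phases when all the laws are non-integrable. They conjectured in \cite{DH} that, if some $Q_i$ is non-integrable, every Gibbs measure is monochromatic for large $z$. In support of this they proved that one particular state is monochromatic for large $z$, namely the limit of the free boundary measures along very elongated boxes. That result concerns the symmetric case with $Q(\{0\})<1/q$ and a tail $Q(]r,\infty[)$ at least of order about $1/r$. As far as we know, the conjecture has remained open.

We settle it for all values of the parameters. We first prove that there is a single threshold $z_c$: polychromatic phases exist below it and do not exist above it. The conjecture is therefore the statement $z_c<\infty$, and we give a necessary and sufficient condition for this. The condition is not non-integrability. What matters is whether the $d$-th moment of the radius, truncated at $t$, grows at least like $\log t$. The reason is a balance between energy and entropy. In a sea of one colour, islands of another colour at mutual distance $t$ each cost about $z\int\min(r,t)^dQ(dr)$, and each gain a positional entropy $d\log t$. We complete the picture by proving that the polychromatic phase is unique for small $z$, and by solving the case $d=1$.

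Let us describe the tools and their origin. The use of the specific entropy to discriminate between phases comes from \cite{DH15,DH}, as does the observation that the presence of several colours localises the interaction. We turn these ideas into a variational principle for polychromatic measures, along the classical lines of \cite[Chapter 15]{Georgii}. A dilation of the centres then gives the sharp threshold. The proof that $z_c<\infty$ is a Peierls argument for the Voronoi interface between the colours. The entropy of this interface is counted on all dyadic scales, in the spirit of Fr\"ohlich and Spencer \cite{FS}, and it is compared with the energy through Kneser's inequality for parallel sets \cite{Kneser,Stacho}. The uniqueness proof ends with van den Berg's exchange of two independent copies \cite{vdB}. The one-dimensional solution is a renewal computation of the kind used for pinning models \cite{Fisher}; a renewal structure also underlies the partial result of \cite{DH}.

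Section \ref{s:prelim} fixes the notation and Section \ref{s:results} contains the statements. Sections \ref{s:sharp}, \ref{s:crit}, \ref{s:uniq} and \ref{s:one} prove Theorems \ref{t:sharp}, \ref{t:crit}, \ref{t:uniq} and \ref{t:one} respectively.

\section{Preliminaries}\label{s:prelim}

\subsection{Space}
Fix $d\ge1$ and $q\ge2$. A \emph{ball} is a triple $X=(x,r,i)\in\R^d\times\R^+\times\{1,\dots,q\}$, made of a centre, a radius and a colour. We write $B(X)=B(x,r)$ for the corresponding closed ball. A configuration $\omega$ is a set of balls with finitely many centres in each bounded set, and $\omega_\Lambda$ consists of those centred in $\Lambda$. The configuration is \emph{authorized}, written $\omega\in\A$, if any two of its balls with different colours are disjoint. It belongs to $\Poly$ if it uses at least two colours, and to $\Mono$ otherwise. A probability measure is \emph{polychromatic} if it is carried by $\Poly$, and \emph{monochromatic} if it is carried by $\Mono$.

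We denote Lebesgue measure by $|\cdot|$, cardinality by $\#$, and the volume of the unit ball by $v_d$. We set $\Lambda_t=\,]-t,t]^d$. A \emph{box} is a product of bounded intervals of positive length.

\subsection{Poisson point processes}
Let $Q_1,\dots,Q_q$ be probability measures on $\R^+$, and let $\alpha_1,\dots,\alpha_q>0$ have sum $1$. Put
\[
\alpha_*=\max_i\alpha_i,\qquad Q=\sum_i\alpha_iQ_i,\qquad \bar Q_i(r)=Q_i(]r,\infty[),\qquad \bar Q(r)=Q(]r,\infty[).
\]
The colour $i$ is \emph{dominant} if $\alpha_i=\alpha_*$, and \emph{non-integrable} if $\int r^dQ_i(dr)=\infty$. In the \emph{symmetric case}, $\alpha_i=1/q$ and $Q_i=Q$ for all $i$.

For $z>0$, let $\pi$ be the law of the Poisson process with intensity $\mu=z\,dx\otimes\sum_i\alpha_iQ_i\otimes\delta_i$. Let $\pi^i$ be the law of its balls of colour $i$, and $\pi_\Lambda$ the law of its balls centred in $\Lambda$. The balls of $\pi^i$ cover $\R^d$ almost surely if $i$ is non-integrable; otherwise they miss any given bounded set with positive probability \cite{Hall}. We shall use Harris' inequality \cite[Theorem 20.4]{LP}: for a Poisson process, two decreasing events are positively correlated.

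\subsection{Widom-Rowlinson measures}
For a bounded Borel set $\Lambda$ and $\omega_{\Lambda^c}\in\A$, define
\[
\gamma_\Lambda^\omega(d\omega')=\frac{\1_\A(\omega'\cup\omega_{\Lambda^c})}{Z_\Lambda(\omega)}\,\pi_\Lambda(d\omega'),
\]
where $Z_\Lambda(\omega)\ge e^{-z|\Lambda|}$ is the normalising constant. For the free boundary condition $\omega=\emptyset$ we write $\gamma_\Lambda$ and $Z_\Lambda=\pi_\Lambda(\A)$.

\begin{definition}
As in \cite{DH}, a \emph{Widom-Rowlinson measure} is a stationary probability measure $P$ on $\A$ which satisfies the DLR equations: for every bounded Borel set $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ is $\gamma_\Lambda^\omega$. The set of these measures is denoted by $\WR(z)$.
\end{definition}

\begin{lemma}\label{l:dec}
$\WR(z)$ is the convex hull of its polychromatic elements and of the measures $\pi^i$ with $i$ non-integrable.
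\end{lemma}

\begin{proof}
If $i$ is non-integrable, the balls of $\pi^i$ centred outside any bounded set cover the space, so $\pi^i\in\WR(z)$. If $i$ is integrable, then $\pi^i\notin\WR(z)$, because the DLR equations allow another colour inside a large vacant cube.

Now let $P\in\WR(z)$. By stationarity each colour is almost surely absent or present infinitely often. So $\Poly$ and the events ``only the colour $i$ is present'' agree almost surely with translation invariant tail events, and conditioning on them preserves $\WR(z)$. The empty configuration has probability $0$ by the DLR equations. Finally, if $P$ is carried by the colour $i$, then almost surely $\gamma^\omega_\Lambda$ is $\pi_\Lambda$ conditioned to use only this colour. Hence $P=\pi^i$.
\end{proof}

\subsection{Specific entropy}
Let $H_\Lambda(P|\nu)$ be the relative entropy of the laws of $\omega_\Lambda$ under $P$ and $\nu$. The specific entropy of a stationary $P$ is
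\[
\I_z(P)=\lim_{n\to\infty}\frac{H_{\Lambda_n}(P|\pi)}{|\Lambda_n|}=\sup_n\frac{H_{\Lambda_n}(P|\pi)}{|\Lambda_n|}.
\]
\emph{Local convergence} means convergence of the integrals of all bounded measurable functions that depend only on some $\omega_{\Lambda_k}$. We use the following facts, see \cite[Proposition 2.6]{GZ} and \cite[Chapter 15]{Georgii}. The functional $\I_z$ is affine and lower semicontinuous for local convergence, and its level sets are sequentially compact. Given a law $\nu$ of configurations in a box $C$, let $\bar\nu$ be obtained by tiling $\R^d$ with independent translated copies of $\nu$ and applying a uniform shift. Then $\bar\nu$ is stationary and
\begin{equation}\label{e:per}
\I_z(\bar\nu)\le H_C(\nu|\pi)/|C|.
\end{equation}
We also recall that, for every event $E$ depending on $\omega_\Lambda$,
\begin{equation}\label{e:ent}
P(E)\log\frac1{\nu(E)}\le H_\Lambda(P|\nu)+\log2.
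\end{equation}

\section{Results}\label{s:results}

\subsection{The critical activity}
The free energy and the critical activity are defined by
\begin{equation}\label{e:phi}
\phi(z)=-\lim_{t\to\infty}\frac{\log Z_{\Lambda_t}}{|\Lambda_t|},\qquad z_c=\sup\{z>0:\ \phi(z)<z(1-\alpha_*)\}.
\end{equation}
The value $z(1-\alpha_*)$ is the cost of removing all the colours but a dominant one. Our first theorem needs no assumption on $d$, on the $\alpha_i$ or on the $Q_i$.

\begin{theorem}\label{t:sharp}
We have $z_c\in\,]0,\infty]$, and:
\begin{enumerate}
\item for every $z<z_c$, the set $\WR(z)$ contains a polychromatic measure;
\item for every $z>z_c$, the set $\WR(z)$ is the convex hull of the $\pi^i$ with $i$ non-integrable.
\end{enumerate}
\end{theorem}

The first item extends \cite[Theorem 2]{DH} from small activities to the optimal range. The proof shows that a polychromatic measure is Gibbs if and only if it minimises $\I_z$, and compares two activities by dilating the centres. It also identifies the free boundary state, for boxes of any shape.

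\begin{corollary}\label{c:free}
Let $(C_n)$ be boxes whose side lengths all tend to infinity. If $z<z_c$, every accumulation point of $(\bar\gamma_{C_n})$ is a polychromatic Widom-Rowlinson measure. If $z>z_c$, every accumulation point is a mixture of the $\pi^i$ with $i$ dominant, and in the symmetric case $\bar\gamma_{C_n}\to\frac1q\sum_i\pi^i$.
\end{corollary}

\subsection{Resolution of the conjecture}
By Theorem \ref{t:sharp}, the conclusion of the conjecture of \cite{DH} holds if and only if $z_c<\infty$. Set
\[
m_i(t)=\int\min(r,t)^d\,Q_i(dr),\qquad \kappa_i=\liminf_{t\to\infty}\frac{m_i(t)}{\log t}\in[0,\infty].
\]

\begin{theorem}\label{t:crit}
The critical activity $z_c$ is finite if and only if both of the following conditions hold:
\begin{subequations}
\begin{gather}
\sum_i\alpha_iQ_i(\{0\})<\alpha_*;\label{e:C1}\\
\kappa_i>0\quad\text{for every dominant colour }i.\label{e:C2}
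\end{gather}
\end{subequations}
Moreover $z_c\ge d/(\alpha_*v_d\kappa_i)$ for every dominant colour $i$.
\end{theorem}

\begin{corollary}
Consider the symmetric case with non-integrable radii. If $Q(\{0\})<1/q$ and $\kappa_1>0$, there are at least $q+1$ extremal phases for $z<z_c$ and exactly $q$ for $z>z_c$, where $0<z_c<\infty$. Otherwise there are at least $q+1$ extremal phases at every activity.
\end{corollary}

\begin{remark}
Still in the symmetric case, suppose that $Q(\{0\})<1/q$. The conjecture holds if $\bar Q(r)\ge cr^{-d}$ for large $r$ and some $c>0$. This covers all the non-integrable power laws. The conjecture fails if $\bar Q(r)=1/(r^d\log r)$ for large $r$, since then $m_1(t)\sim d\log\log t$. Without symmetry, it also fails whenever a dominant colour is integrable, however heavy the other tails are.
\end{remark}

\begin{remark}
Theorem 3 of \cite{DH} assumes that $Q(\{0\})<1/q$ and that $u\mapsto\exp(-\int_1^u\bar Q)$ is integrable at infinity. This function is non-increasing, so it is then $o(1/u)$, which gives $\kappa_1>0$. Hence Theorem \ref{t:crit} and Corollary \ref{c:free} contain that result. The bound $Q(\{0\})<1/q$, which was thought to be technical in \cite{DH}, is optimal.
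\end{remark}

\subsection{Exactly $q+1$ extremal phases at small activity}

\begin{theorem}\label{t:uniq}
For all $d$, $(\alpha_i)$ and $(Q_i)$ there is $z_0>0$ such that, for $z<z_0$, the set $\WR(z)$ contains exactly one polychromatic measure. In particular, if all the colours are non-integrable, $\WR(z)$ has exactly $q+1$ extremal points for $z<z_0$.
\end{theorem}

The criteria of \cite{HTH,BL} require a subcritical Poisson model and do not apply when all the radii are non-integrable. We show instead that large balls are suppressed by the interaction, so that two independent polychromatic configurations do not percolate together.

\subsection{Dimension one and the critical point}
For $d=1$ put $z_i=z\alpha_i$, $z_*=z\alpha_*$ and, with the convention $1/\infty=0$,
\[
u_i(t)=\exp\Big(-(z_*-z_i)t-z_i\int\min(2r,t)\,Q_i(dr)\Big),\qquad
\Theta(z)=\sum_{i=1}^q\Big(z_*\int_0^\infty u_i(t)\,dt\Big)^{-1}.
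\]

\begin{theorem}\label{t:one}
Let $d=1$. The set $\WR(z)$ contains a polychromatic measure if and only if either $\Theta(z)<q-1$, or $\Theta(z)=q-1$ and $\int_0^\infty t\,u_i(t)\,dt<\infty$ for every $i$.
\end{theorem}

\begin{remark}\label{r:pareto}
Take the symmetric case with $\bar Q(r)=\min(1,1/(2r))$, and let $\zeta=z/q$. Then $u_i(t)=e^{-\zeta t}$ for $t\le1$ and $u_i(t)=(et)^{-\zeta}$ for $t\ge1$. We find $z_c=q\zeta_c$, where $(\zeta_c-1)e^{\zeta_c}=q-1$. A polychromatic phase exists at $z_c$ if and only if $\zeta_c>2$, that is if and only if $q\ge9$. So neither item of Theorem \ref{t:sharp} extends to $z=z_c$ in general.
\end{remark}

For $d\ge2$ we do not determine what happens at $z=z_c$, nor the number of polychromatic phases for $z_0\le z<z_c$.

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

We use two lemmas, which are proved in Section \ref{s:lem}. For a box $C$, let $Z_C^\circ$ be the $\pi_C$-probability that the configuration is authorized and that all its balls lie in the interior of $C$.

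\begin{lemma}\label{l:phi}
The limit in \eqref{e:phi} exists, and it is unchanged if $Z$ is replaced by $Z^\circ$. For every box $C$,
\begin{equation}\label{e:sandwich}
Z_C^\circ\le e^{-\phi(z)|C|}\le Z_C.
\end{equation}
The function $\phi(z)/z$ is non-decreasing, is at most $1-\alpha_*$, and tends to $0$ as $z\to0$.
\end{lemma}

It follows that $z_c>0$, that $\phi(z)<z(1-\alpha_*)$ for $z<z_c$, and that $\phi(z)=z(1-\alpha_*)$ for $z>z_c$.

A ball is \emph{compatible} with a configuration if it meets none of its balls of another colour.

\begin{lemma}\label{l:screen}
Let $P$ be stationary and polychromatic, let $\Lambda$ be a bounded Borel set, possibly empty, and let $0<\eps\le1/8$. There are events $S_n$, depending only on $\omega_{\Lambda_n\setminus\Lambda}$, such that $P(S_n)\to1$ and the following holds. If $\omega\in S_n$ and $X=(x,r,i)$ is compatible with $\omega_{\Lambda_n\setminus\Lambda}$, then
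\begin{enumerate}
\item[(a)] $r<\eps n$ if $x\in\Lambda_n$;
\item[(b)] $B(X)\cap\Lambda_{(1-2\eps)n}=\emptyset$ if $x\notin\Lambda_n$.
\end{enumerate}
\end{lemma}

\subsection{A variational principle}
If $P$ is stationary and $P(\A)=1$, then $H_\Lambda(P|\gamma_\Lambda)=H_\Lambda(P|\pi)+\log Z_\Lambda$. Therefore
\begin{equation}\label{e:gap}
\I_z(P)-\phi(z)=\lim_{n\to\infty}\frac{H_{\Lambda_n}(P|\gamma_{\Lambda_n})}{|\Lambda_n|}\ge0.
\end{equation}
We call such a measure $P$ a \emph{minimiser} if $\I_z(P)=\phi(z)$. Since $\I_z$ is affine, a minimiser conditioned on a translation invariant event of positive probability is again a minimiser.

\begin{proposition}\label{p:var}
A polychromatic probability measure belongs to $\WR(z)$ if and only if it is a minimiser.
\end{proposition}

\begin{proof}
Let $P\in\WR(z)$ be polychromatic. The DLR equations and the convexity of the relative entropy give
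\[
H_{\Lambda_n}(P|\pi)\le-\int\log Z_{\Lambda_n}(\omega)\,P(d\omega).
\]
The quantity $-\log Z_{\Lambda_n}(\omega)$ is always at most $z|\Lambda_n|$. Apply Lemma \ref{l:screen} with $\Lambda=\emptyset$, and put $C=\Lambda_{(1-2\eps)n}$. On $S_n\cap\A$ no ball centred outside $\Lambda_n$ meets $C$, so that $Z_{\Lambda_n}(\omega)\ge e^{-z|\Lambda_n\setminus C|}Z_C^\circ$. By Lemma \ref{l:phi},
\[
\I_z(P)\le\phi(z)+z\big(1-(1-2\eps)^d\big).
\]
Letting $\eps\to0$ shows that $P$ is a minimiser.

Conversely, let $P$ be a polychromatic minimiser. Fix a bounded Borel set $\Lambda$ and a local function $f$ with $|f|\le1$, and put
\[
g(\omega)=\int f(\omega'\cup\omega_{\Lambda^c})\,\gamma_\Lambda^\omega(d\omega').
\]
We have to show that $\int(f-g)\,dP=0$. Take $k$ so large that $\Lambda\subset\Lambda_{k/2}$ and that $f$ depends only on $\omega_{\Lambda_k}$. Let $S_k$ be given by Lemma \ref{l:screen} with $\eps=1/8$. On $S_k\cap\A$, a ball centred in $\Lambda$ and compatible with $\omega_{\Lambda_k\setminus\Lambda}$ stays in $\Lambda_{5k/8}$, while the balls of $\omega$ centred outside $\Lambda_k$ avoid $\Lambda_{3k/4}$. Hence
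\begin{equation}\label{e:local}
\gamma_\Lambda^\omega=\gamma_\Lambda^{\omega_{\Lambda_k}}\qquad\text{on }S_k\cap\A.
\end{equation}

Place $m=\lfloor n/k\rfloor^d$ disjoint translates $\Lambda_k+x_j$ in $\Lambda_n$. Define
\[
V_0=\Lambda_n\setminus\bigcup_j(\Lambda+x_j),\qquad V_j=V_{j-1}\cup(\Lambda+x_j).
\]
The increments $H_{V_j}(P|\gamma_{\Lambda_n})-H_{V_{j-1}}(P|\gamma_{\Lambda_n})$ are non-negative, and their sum is $o(n^d)$ by \eqref{e:gap}. So for some $j=j(n)$ the increment, call it $\eta_n$, tends to $0$.

By the chain rule, $\eta_n$ is the $P$-mean of the relative entropy between the conditional laws, under $P$ and under $\gamma_{\Lambda_n}$, of $\omega_{\Lambda+x_j}$ given $\omega_{V_{j-1}}$. The set $V_{j-1}$ contains $(\Lambda_k\setminus\Lambda)+x_j$. So on the translate of $S_k$ by $x_j$, the second conditional law is the translate of the kernel \eqref{e:local}. Pinsker's inequality and the stationarity of $P$ now give
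\[
\Big|\int_{S_k}(f-g)\,dP\Big|\le\sqrt{2\eta_n}.
\]
We conclude by letting $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Below the critical activity}\label{s:below}
Let $(C_n)$ be as in Corollary \ref{c:free}. By \eqref{e:per} and \eqref{e:sandwich},
\[
\I_z(\bar\gamma_{C_n})\le-|C_n|^{-1}\log Z_{C_n}\le\phi(z).
\]
So every subsequence has accumulation points, and these satisfy $\I_z\le\phi(z)$. They are carried by $\A$, since a fixed cube lies in a single tile with probability tending to $1$. They are therefore minimisers.

If a stationary $P$ uses only the colour $i$, then
\begin{equation}\label{e:mono}
H_\Lambda(P|\pi)=z(1-\alpha_i)|\Lambda|+H_\Lambda(P|\pi^i).
\end{equation}
By affinity, every stationary monochromatic measure has $\I_z\ge z(1-\alpha_*)$. For $z<z_c$ it follows that every minimiser is polychromatic, and hence belongs to $\WR(z)$ by Proposition \ref{p:var}. This proves the first item of the theorem and the first part of Corollary \ref{c:free}.

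\subsection{Above the critical activity}
Let $z>z'>z_c$, and suppose that $P\in\WR(z)$ is polychromatic. By Proposition \ref{p:var}, $\I_z(P)=z(1-\alpha_*)$. Put $\lambda=(z/z')^{1/d}>1$, and let $P'$ be the image of $P$ under the map $(x,r,i)\mapsto(\lambda x,r,i)$. This map preserves $\A$ and sends the Poisson process of activity $z$ to that of activity $z'$. Thus
\[
\I_{z'}(P')=\lambda^{-d}\,\I_z(P)=z'(1-\alpha_*)=\phi(z'),
\]
and $P'\in\WR(z')$ by Proposition \ref{p:var}. By construction, $P'$-almost surely,
\begin{equation}\label{e:apart}
|x-x'|>\lambda(r+r')\quad\text{for all balls }(x,r,i),\ (x',r',i')\text{ with }i\ne i'.
\end{equation}

We have $Q\neq\delta_0$, since otherwise $\phi=0$ and $z_c=\infty$. So, for large $n$, the following event has positive Poisson probability: $\omega_{\Lambda_n}$ consists of two balls of different colours, contained in $\Lambda_{n/2}$, with $r+r'<|x-x'|\le\lambda(r+r')$. By Lemma \ref{l:screen}, for large $n$ there is a positive $P'$-probability that no ball centred outside $\Lambda_n$ meets $\Lambda_{n/2}$. The DLR equation in $\Lambda_n$ then contradicts \eqref{e:apart}.

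So $\WR(z)$ has no polychromatic element, and Lemma \ref{l:dec} gives the second item of the theorem.

By Proposition \ref{p:var}, all the minimisers are now monochromatic. By \eqref{e:mono}, and since the specific entropy with respect to $\pi^i$ vanishes only at $\pi^i$, they are mixtures of the $\pi^i$ with $i$ dominant. In the symmetric case the accumulation points of $(\bar\gamma_{C_n})$ are invariant under permutations of the colours, so they all equal $\frac1q\sum_i\pi^i$. This completes the proof of Corollary \ref{c:free}.

\subsection{Proof of the lemmas}\label{s:lem}

\subsubsection{Proof of Lemma \ref{l:phi}}
The function $Z_\Lambda$ is non-increasing in $\Lambda$. If $\Lambda$ is a disjoint union of boxes $C_j$, then $\prod_jZ^\circ_{C_j}\le Z_\Lambda\le\prod_jZ_{C_j}$. The usual subadditivity argument gives the existence of the limit and \eqref{e:sandwich}. The balls of radius larger than $R$ are independent of the others, and deleting them preserves $\A$. Hence
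\[
Z^\circ_{\Lambda_t}\ge Z_{\Lambda_{t-2R}}\exp\big(-z\bar Q(R)|\Lambda_t|-z|\Lambda_t\setminus\Lambda_{t-2R}|\big).
\]
Letting $t\to\infty$ and then $R\to\infty$ shows that $Z^\circ$ gives the same limit as $Z$.

Configurations of one dominant colour are authorized, so $\phi(z)\le z(1-\alpha_*)$. For $\lambda>1$, dilating the centres by $\lambda$ shows that $Z_\Lambda$ at activity $z$ is at most $Z_{\lambda\Lambda}$ at activity $\lambda^{-d}z$. Thus $\phi(z)\ge\lambda^d\phi(\lambda^{-d}z)$, which is the monotonicity.

Finally, let $\theta_t$ be the probability that a ball with uniform centre in $\Lambda_t$ and radius of law $Q$ lies in the interior of $\Lambda_t$. Then $Z^\circ_{\Lambda_t}\ge e^{-z|\Lambda_t|}(1+z|\Lambda_t|\theta_t)$. By \eqref{e:sandwich}, $\limsup_{z\to0}\phi(z)/z\le1-\theta_t$, and $\theta_t\to1$ as $t\to\infty$.

\subsubsection{Proof of Lemma \ref{l:screen}}
Cut $\Lambda_n$ into equal cubes of diameter at most $\eps n$, in a number that does not depend on $n$. Let $S_n$ be the event that each of them contains centres of $\omega_{\Lambda_n\setminus\Lambda}$ of two different colours. After removing $\Lambda$, each of these cubes still contains a cube whose side tends to infinity with $n$. Since $P$ is stationary and polychromatic, $P(S_n)\to1$.

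On $S_n$ a compatible ball contains none of the small cubes. So it contains no ball $B(y,\eps n)$ with $y\in\Lambda_n$, which gives (a). Suppose now that $x\notin\Lambda_n$ and $y\in B(X)\cap\Lambda_{(1-2\eps)n}$. Let $y'$ be the point of the segment $[y,x]$ at distance $\eps n$ from $y$. Then $y'\in\Lambda_n$ and $B(y',\eps n)\subset B(X)$, which is impossible. This gives (b).

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

\subsection{The conditions are necessary}
Suppose that \eqref{e:C1} fails, that is $Q(\{0\})\ge\alpha_*$. If $Q=\delta_0$ then $\phi=0$ and $z_c=\infty$. Otherwise take a large cube $C$. The configurations whose radii are all zero contribute $e^{-z(1-Q(\{0\}))|C|}$ to $Z_C^\circ$. Those made of a single ball of positive radius add a positive amount. By \eqref{e:sandwich},
\[
\phi(z)<z(1-Q(\{0\}))\le z(1-\alpha_*)\qquad\text{for every }z,
\]
so $z_c=\infty$.

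Next let $i$ be dominant and suppose that $z\alpha_*v_d\kappa_i<d$. Choose $j\neq i$ and $R$ such that $a:=\alpha_jQ_j([0,R])>0$. Let $\Lambda$ be a cube of volume $Nv_dt^d$. Consider the configurations in $\Lambda$ whose balls of colours other than $i$ are exactly $N$ balls of colour $j$, all of radius at most $R$. Given these balls, the centres forbidden to a ball of colour $i$ and radius $r$ fill a volume at most $Nv_d\min(r+R,t)^d$. By Minkowski's inequality,
\[
\int\min(r+R,t)^d\,Q_i(dr)\le M(t):=\big(R+m_i(t)^{1/d}\big)^d.
\]
Using $N!\le N^N$ we obtain
\[
Z_\Lambda\ge e^{-z(1-\alpha_*)|\Lambda|}\,\frac{(za|\Lambda|)^N}{N!}\,e^{-z\alpha_*Nv_dM(t)}
\ge e^{-z(1-\alpha_*)|\Lambda|}\Big(zav_d\,t^d\,e^{-z\alpha_*v_dM(t)}\Big)^N.
\]
Since $\liminf M(t)/\log t=\kappa_i$, the last bracket exceeds $1$ for some $t$. Letting $N\to\infty$ gives $\phi(z)<z(1-\alpha_*)$. This proves the lower bound on $z_c$, and with it the necessity of \eqref{e:C2}.

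\subsection{The conditions are sufficient}
Assume \eqref{e:C1} and \eqref{e:C2}. Fix $s>0$ so small that
\[
\delta:=\alpha_*-Q([0,2s])>0,
\]
and put $\ell=s/\sqrt d$ and $r_k=2^ks$. We work in the closed cube $\Lambda=[0,2^n\ell]^d$. For $0\le k\le n$, its closed dyadic subcubes of \emph{level} $k$ have side $2^k\ell$ and diameter $r_k$. Those of level $0$ are called \emph{cells}.

\begin{proposition}\label{p:peierls}
There is $c>0$, independent of $z$ and $n$, such that
\[
\pi_\Lambda(\A\cap\Poly)\le e^{-z(1-\alpha_*)|\Lambda|}\sum_{N\ge n+1}\Big((q+1)^{2^d}e^{-cz}\Big)^N.
\]
\end{proposition}

For large $z$ the series is at most $1$. Since $\pi_\Lambda(\Mono)\le qe^{-z(1-\alpha_*)|\Lambda|}$, we get $Z_\Lambda\le(q+1)e^{-z(1-\alpha_*)|\Lambda|}$ for all $n$. Thus $\phi(z)=z(1-\alpha_*)$ for large $z$, and $z_c<\infty$.

\subsection{Proof of Proposition \ref{p:peierls}}

\subsubsection{The interface and its skeleton}
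Let $\omega\in\A\cap\Poly$ be a configuration in $\Lambda$. Let $V_i$ be the set of points of $\Lambda$ which have a centre of colour $i$ among their nearest centres. The sets $V_i$ are closed and cover $\Lambda$, and at least two of them are non-empty. So the \emph{interface}
\[
\Gamma=\bigcup_{i\ne j}V_i\cap V_j
\]
is compact and non-empty. Every connected subset of $\Lambda\setminus\Gamma$ lies in exactly one $V_i$, and we call $i$ its colour.

Every ball $(x,r,i)\in\omega$ satisfies $x\in V_i$ and
\begin{equation}\label{e:radius}
r<2\dist(x,\Gamma).
\end{equation}
Indeed, a point $y\in\Gamma$ belongs to some $V_j$ with $j\ne i$. So there is a centre $x'$ of colour $j$ with $|y-x'|\le|y-x|$, and then $r<|x-x'|\le2|x-y|$.

The \emph{skeleton} of $\omega$ is the family of the cells that meet $\Gamma$, together with the colour of every other cell. Let $D$ be the union of the cells that meet $\Gamma$. Let $\mathcal T$ be the family of the dyadic cubes of all levels that contain one of these cells. The \emph{size} of the skeleton is $N=\#\mathcal T$, and $N\ge n+1$.

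A dyadic cube outside $\mathcal T$ does not meet $\Gamma$, so it has a colour. Go through the cubes of $\mathcal T$ of positive level, level by level from the top. For each of their $2^d$ children, write a star if it belongs to $\mathcal T$ and write its colour otherwise. The resulting word has length at most $2^dN$. Reading it from the left, one recovers the skeleton and knows where to stop. Hence
\begin{equation}\label{e:count}
\text{there are at most }(q+1)^{2^dN}\text{ skeletons of size }N.
\end{equation}

\subsubsection{The cost of a skeleton}
Fix a skeleton. It determines $D$, the function $\rho(x)=\dist(x,D)$, and the sets $U_i=V_i\setminus D$. The sets $U_i$ partition $\Lambda\setminus D$, and each is a union of connected components of $\Lambda\setminus D$. We cut them into shells
\[
E_{i,0}=\{x\in U_i:\rho(x)\le r_0\},\qquad E_{i,k}=\{x\in U_i:r_{k-1}<\rho(x)\le r_k\}\quad(k\ge1).
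\]
We have $\dist(x,\Gamma)\le\rho(x)+s$. By \eqref{e:radius}, a configuration of $\A\cap\Poly$ with this skeleton contains:
\begin{itemize}
\item no ball centred in $D$ with radius larger than $2s$;
\item no ball centred in $U_i$ with a colour other than $i$;
\item no ball of colour $i$ centred in $E_{i,k}$ with radius larger than $4r_k$.
\end{itemize}
This is a void event for a set of balls that depends only on the skeleton. Its $\pi_\Lambda$-probability is $\exp\big(-z(1-\alpha_*)|\Lambda|-z\mathcal E\big)$, where
\begin{equation}\label{e:cost}
\mathcal E=\delta|D|+\sum_{i=1}^q\sum_{k\ge0}h_i(k)\,|E_{i,k}|,\qquad h_i(k)=\alpha_*-\alpha_i+\alpha_i\bar Q_i(4r_k).
\end{equation}
In view of \eqref{e:count}, it remains to prove that $\mathcal E\ge cN$.

\subsubsection{The cost dominates the size}
The first lemma below is a local form of Kneser's inequality \cite{Kneser,Stacho}. The second is where \eqref{e:C2} is used. Both are proved in Section \ref{s:lem2}.

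\begin{lemma}\label{l:kneser}
For each $i$, the sequence $b_{i,k}=2^{-kd}|E_{i,k}|$ is non-increasing in $k$.
\end{lemma}

\begin{lemma}\label{l:sum}
There is $c_1>0$ such that $\sum_{k=0}^K2^{kd}h_i(k)\ge c_1(K+1)$ for all $i$ and all $K\ge0$.
\end{lemma}

The sequence $b_{i,k}$ vanishes for large $k$, so summation by parts gives
\begin{align*}
\sum_kh_i(k)|E_{i,k}|&=\sum_{K\ge0}(b_{i,K}-b_{i,K+1})\sum_{k=0}^K2^{kd}h_i(k)\\
&\ge c_1\sum_{K\ge0}(b_{i,K}-b_{i,K+1})(K+1)=c_1\sum_kb_{i,k}.
\end{align*}
On the other hand, a cube of $\mathcal T$ of level $k$ has volume $2^{kd}\ell^d$ and is contained in $\{\rho\le r_k\}$. Therefore
\[
\ell^dN\le\sum_{k\ge0}2^{-kd}\Big(|D|+\sum_i\sum_{j\le k}|E_{i,j}|\Big)\le2|D|+2\sum_{i,j}b_{i,j}.
\]
With \eqref{e:cost}, we obtain $\mathcal E\ge cN$ for $c=\frac12\ell^d\min(\delta,c_1)$. The proposition is proved.

\subsection{Proof of the lemmas}\label{s:lem2}

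\subsubsection{Proof of Lemma \ref{l:kneser}}
For $x\in E_{i,k+1}$ choose a nearest point $p(x)\in D$, and put $g(x)=(x+p(x))/2$. The segment from $x$ to $g(x)$ lies in $\Lambda\setminus D$, so $g(x)\in U_i$. Moreover $\rho(g(x))=\rho(x)/2$. Thus $g$ maps $E_{i,k+1}$ into $E_{i,k}$.

Adding the inequalities $|x-p(x)|^2\le|x-p(y)|^2$ and $|y-p(y)|^2\le|y-p(x)|^2$ gives $\langle x-y,p(x)-p(y)\rangle\ge0$. Hence $|g(x)-g(y)|\ge|x-y|/2$. So $E_{i,k+1}$ is the image of a subset of $E_{i,k}$ under a $2$-Lipschitz map, and $|E_{i,k+1}|\le2^d|E_{i,k}|$.

\subsubsection{Proof of Lemma \ref{l:sum}}
If $i$ is not dominant, use $h_i(k)\ge\alpha_*-\alpha_i>0$. If $i$ is dominant, the formula $m_i(t)=d\int_0^tr^{d-1}\bar Q_i(r)\,dr$ gives
\[
m_i(4r_{K+1})\le(4s)^d+(8s)^d\sum_{k=0}^K2^{kd}\,\bar Q_i(4r_k).
\]
By \eqref{e:C2}, the left side is at least a positive multiple of $K$ for large $K$. For the finitely many other values of $K$ we use $\bar Q_i(4s)>0$, which holds because $Q_i$ has unbounded support.

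\section{Proof of Theorem \ref{t:uniq}}\label{s:uniq}

Existence follows from Theorem \ref{t:sharp}, and the count of the extremal points will follow from Lemma \ref{l:dec}. We prove uniqueness. Let $P,P'\in\WR(z)$ be polychromatic, and let $(\omega,\omega')$ have law $\mathbb P=P\otimes P'$. A \emph{cluster} is a connected component of the graph whose vertices are the balls of $\omega$ and of $\omega'$, two balls being joined when they intersect.

\begin{proposition}\label{p:finite}
There is $z_0>0$, independent of $P$ and $P'$, such that for $z<z_0$ all the clusters are $\mathbb P$-almost surely finite.
\end{proposition}

Let us first deduce the theorem. Fix cubes $\Lambda\subset\Delta$. Let $\mathcal C$ be the union of the clusters that contain a ball centred in $\Lambda$, and let $E_\Delta$ be the event that all the balls of $\mathcal C$ are centred in $\Delta$. Condition on $\omega_{\Delta^c}$ and $\omega'_{\Delta^c}$. By the DLR equations, the pair $(\omega_\Delta,\omega'_\Delta)$ is obtained by giving independent fair labels to the balls of a Poisson process of intensity $2\mu$ in $\Delta$, and conditioning both resulting configurations to be authorized.

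Neither $\mathcal C$ nor $E_\Delta$ depends on the labels. On $E_\Delta$, flipping all the labels in $\mathcal C$ preserves the law of the labels. It also preserves the conditioning event, because the balls of $\mathcal C$ meet no other ball. This flip exchanges $\omega_\Lambda$ and $\omega'_\Lambda$, so
\[
\mathbb P(\omega_\Lambda\in\cdot\,,E_\Delta)=\mathbb P(\omega'_\Lambda\in\cdot\,,E_\Delta).
\]
By the proposition, $\mathbb P(E_\Delta)\to1$ as $\Delta\uparrow\R^d$. Hence $P=P'$.

\subsection{Proof of Proposition \ref{p:finite}}
Let $\beta$ be a large constant, to be chosen. We define new scales by $z\ell^d=\beta$ and $s=\sqrt d\,\ell$, and we tile $\R^d$ by the \emph{cells} $\ell(x+\,]0,1]^d)$, $x\in\mathbb Z^d$. Two cells are adjacent if their closures meet. A ball is \emph{large} if its radius exceeds $s$, and \emph{small} otherwise.

A cell is \emph{shaded} by a large ball $(x,r,i)$ if it meets $B(x,r+2s)$. It is \emph{crowded} if it meets a small ball which intersects another small ball. It is \emph{bad} if it is shaded or crowded, the balls being taken from both $\omega$ and $\omega'$. Every cell that meets a ball of an infinite cluster is bad, and these cells form an infinite connected set.

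Put $J=2^{3^d}$. Given a set $A$ of cells, consider the sets of $m$ cells that contain $A$ and whose components all meet $A$. There are at most $J^m$ of them: explore such a set from $A$, and record for each cell which of its neighbours belong to the set.

Let $\Lambda=\Lambda_{n\ell}$, a union of $N=(2n)^d$ cells, and let $\nu=\gamma_\Lambda\otimes\gamma_\Lambda$.

\begin{lemma}\label{l:bad}
One can choose $\beta$ and $z_0$ such that, for all $z<z_0$, all $n$ and every set $A$ of cells of $\Lambda$,
\[
\nu(\text{all the cells of $A$ are bad})\le(4J)^{-\#A}.
\]
\end{lemma}

Suppose that a given cell meets an infinite cluster with $\mathbb P$-probability $\theta>0$. Choose an integer $M$ such that $(6eM/\theta)^{1/M}\le2$. Among the cells of $\Lambda$, consider those which are bad for $(\omega_\Lambda,\omega'_\Lambda)$. Let $Y$ be the number of them that lie in components of at least $M$ such cells.

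For $m\ge\theta N/6$, a set of $m$ cells whose components all have at least $M$ cells can be explored from at most $m/M$ roots. The number of such sets is therefore at most
\[
J^m\sum_{j\le m/M}\binom Nj\le J^m\Big(\frac{eNM}m\Big)^{m/M}\le(2J)^m.
\]
By Lemma \ref{l:bad},
\begin{equation}\label{e:Y}
\nu(Y\ge\theta N/6)\le\sum_{m\ge\theta N/6}2^{-m}\le2^{1-\theta N/6}.
\end{equation}

On the other hand, a cell that meets an infinite cluster belongs to a connected set of $M$ bad cells, whose badness is due to finitely many balls. So there is $t$ such that, with probability at least $\theta/2$, such cells and centres can be found within distance $t$ of the given cell. By stationarity, the $\mathbb P$-mean of $Y$ is at least $\theta N/3$ for large $n$. Since $Y\le N$, this gives $\mathbb P(Y\ge\theta N/6)\ge\theta/6$.

By \eqref{e:ent} and \eqref{e:Y}, the relative entropy $H_\Lambda(\mathbb P|\nu)$ is then at least a positive multiple of $N$ for large $n$. But it equals $H_\Lambda(P|\gamma_\Lambda)+H_\Lambda(P'|\gamma_\Lambda)$, which is $o(N)$ by Proposition \ref{p:var} and \eqref{e:gap}. This contradiction shows that $\theta=0$.

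\subsection{Proof of Lemma \ref{l:bad}}
Let $A$ be non-empty. Fix $\eta\in\,]0,1[$ such that $6\eta^{1/3}\le1/(4J)$. A cell can be bad for three reasons: it is crowded, it is shaded by $\omega$, or it is shaded by $\omega'$. If all the cells of $A$ are bad, one reason applies to at least a third of them. It is therefore enough to show that each reason applies to all the cells of any given set $A$ with probability at most $\eta^{\#A}$. Below, $K$ is a large constant that depends only on $d$.

\subsubsection{Crowded cells}
Let $p$ be the probability that a given cell is crowded under $\pi\otimes\pi$. Counting pairs of intersecting small balls gives
\[
p\le(2z)^2(\ell+2s)^dv_d\iint_{[0,s]^2}(r+r')^d\,Q(dr)Q(dr')\le K\beta^2\int\min(r/s,1)^d\,Q(dr).
\]
For fixed $\beta$ we have $s\to\infty$ as $z\to0$, and so $p\to0$.

Being crowded is an increasing event, and it depends only on the balls centred within distance $3s$ of the cell. The measure $\nu$ is a Poisson law conditioned on a decreasing event. By Harris' inequality, and by independence for a well separated subset of $A$,
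\[
\nu(\text{all the cells of $A$ are crowded})\le p^{\#A/K}.
\]
Whatever the value of $\beta$, this is at most $\eta^{\#A}$ for small $z$.

\subsubsection{Shaded cells}
We now consider a single configuration with law $\gamma_\Lambda$, and only the cells of $\Lambda$. Given $\beta$, we take $z$ so small that
\[
p\le\tfrac12,\qquad e^{-\beta\bar Q(s)}\ge\tfrac12,\qquad Q_i([0,s])\ge\tfrac12\ \text{ for all }i.
\]
Under $\pi_\Lambda$, the set $G$ of large balls and the set $\xi$ of small balls are independent. Let $w(G)$ be the probability, over $\xi$, that $G\cup\xi\in\A$. Under $\gamma_\Lambda$, the law of $G$ has density $w/Z_\Lambda$ with respect to its Poisson law.

Suppose that all the cells of $A$ are shaded. Let $U=U(G)$ be the union of the components of shaded cells that meet $A$. The cells shaded by one ball form a connected set, which contains the cell of its centre. So $U$ is exactly the set of cells shaded by $G_U$, and $G'=G\setminus G_U$ shades no cell of $U$.

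Let $W\subset U$ be the set of cells that are contained in some ball of $G_U$. Take a point $y\in\Lambda\cap B(x,r+2s)$, where $(x,r,i)\in G_U$. Moving $y$ towards $x$ by at most $3s$, we reach a point of $\Lambda\cap B(x,r-s)$, whose cell belongs to $W$. It follows that $\#U\le K\,\#W$.

Let $E$ be the event that $G'\cup\xi_{\Lambda\setminus W}\in\A$. If $G\cup\xi\in\A$, then $E$ holds, and in each cell of $W$ the centres of $\xi$ all have one prescribed colour. By independence,
\[
w(G)\le\pi(E)\,e^{-\beta(1-\alpha_*)\#W/2}.
\]
Conversely, suppose that $E$ holds and that no cell of $W$ is crowded by $\xi$. A small ball centred in $W$ then meets neither another small ball nor a ball of $G'$, so $G'\cup\xi\in\A$. All these events are decreasing in $\xi$, and Harris' inequality gives
\[
w(G')\ge\pi(E)\,2^{-\#W}.
\]
Put $\tau=2e^{-\beta(1-\alpha_*)/2}$, which is less than $1$ for large $\beta$. We have shown that $w(G)\le\tau^{\#U/K}w(G_{\Lambda\setminus U})$.

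Now fix the set $U$. Restricting to $G_U=\emptyset$, we get $Z_\Lambda\ge2^{-\#U}\int w(G_{\Lambda\setminus U})\,d\pi_\Lambda$. Hence the $\gamma_\Lambda$-probability that $A$ is shaded and $U(G)=U$ is at most $(2\tau^{1/K})^{\#U}$. Summing over $U$,
\[
\gamma_\Lambda(\text{all the cells of $A$ are shaded})\le\sum_{m\ge\#A}\big(2J\tau^{1/K}\big)^m.
\]
We choose $\beta$ such that $2J\tau^{1/K}\le\eta/2$. The sum is then at most $\eta^{\#A}$, and the lemma is proved.

\section{Proof of Theorem \ref{t:one}}\label{s:one}

\subsection{Decomposition into connected components}
Give to the finite configurations on the line the weight $\sum_n\mu^{\otimes n}/n!$. Let $W(t)=e^{zt}Z^\circ_{]0,t[}$ be the weight of the authorized configurations contained in $]0,t[$. Let $W_m(t)$ be the weight of those whose union has exactly $m$ connected components. The configurations of colour $i$ alone have weight $\exp(z_i\int(t-2r)_+Q_i(dr))=e^{z_*t}u_i(t)$.

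By translation invariance, the weight of the connected configurations of colour $i$ is the product of Lebesgue measure, for the left endpoint, and of a measure $k_i$ on shapes. Write $L$ for the length of a shape, and put
\[
K_i(\sigma)=\int e^{-\sigma L}\,dk_i,\qquad R(\sigma)=\frac1\sigma\sum_iK_i(\sigma).
\]
An authorized configuration is a sequence of components, each of one colour, separated by gaps. Therefore
\begin{equation}\label{e:laplace}
\int_0^\infty e^{-\sigma t}W_m(t)\,dt=\frac{R(\sigma)^m}\sigma .
\end{equation}
The same decomposition for the colour $i$ alone gives, for $\sigma>z_*$,
\begin{equation}\label{e:K}
\int_0^\infty e^{-(\sigma-z_*)t}u_i(t)\,dt=\frac1{\sigma-K_i(\sigma)}.
\end{equation}
So $R$ is finite and strictly decreasing on $]z_*,\infty[$, and $R(z_*)=q-\Theta(z)$ by monotone convergence.

If $\Theta(z)<q-1$, then $R(\sigma)>1$ for some $\sigma>z_*$, and $\int e^{-\sigma t}W(t)\,dt=\infty$ by \eqref{e:laplace}. Since $W(t)\le e^{(z-\phi(z))t}$ by \eqref{e:sandwich}, we get $\phi(z)<z-z_*$. As in Section \ref{s:below}, a polychromatic Widom-Rowlinson measure exists.

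From now on we assume that $\Theta(z)\ge q-1$, so that $R(\sigma)<1$ for $\sigma>z_*$. Since $W_m$ is non-decreasing, \eqref{e:laplace} gives
\begin{equation}\label{e:Wm}
W_m(t)\le e^{\sigma t}R(\sigma)^m.
\end{equation}
Summing over $m$ and using Lemma \ref{l:phi}, we find $\phi(z)=z-z_*$.

When $\Theta(z)=q-1$, we have $\sum_iK_i(z_*)=z_*$, hence $K_i(z_*)<z_*$ for each $i$. Differentiating \eqref{e:K} then shows that $\int Le^{-z_*L}dk_i$ is finite if and only if $\int t\,u_i(t)\,dt$ is finite.

\subsection{Existence when the mean is finite}
Suppose that $\Theta(z)=q-1$ and that all these integrals are finite. Build a configuration on $\R^+$ by alternating independent gaps, exponential of parameter $z_*$, and independent components of law $z_*^{-1}e^{-z_*L}\sum_ik_i$. The probability that $t$ lies in a gap is $e^{-z_*t}W(t)$, and it has a positive limit by the renewal theorem. Given this event, the configuration in $]0,t[$ has the law $\nu_t$ of the Poisson process in $]0,t[$ conditioned to be authorized and contained in $]0,t[$.

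We have $\bar\nu_t(\A)=1$, and $\limsup\I_z(\bar\nu_t)\le\phi(z)$ by \eqref{e:per} and Lemma \ref{l:phi}. So $(\bar\nu_t)$ has an accumulation point $P$, which is a minimiser.

Consider the gaps whose two neighbouring components have different colours and, together with the gap, span a length at most $b$. For large $b$, these gaps fill a positive fraction $\delta$ of $\R^+$, by the law of large numbers. This remains true in probability under $\nu_t$, since we condition on events whose probability is bounded below. Hence $P(\omega_{[-b,b]}\in\Poly)\ge\delta$. By Proposition \ref{p:var}, $P(\cdot\,|\Poly)$ is a polychromatic Widom-Rowlinson measure.

\subsection{Non-existence in the remaining cases}
In the remaining cases, either $R(z_*)<1$, or $R(z_*)=1$ and the right derivative of $R$ at $z_*$ is $-\infty$. In both,
\begin{equation}\label{e:slope}
\frac{\log R(\sigma)}{\sigma-z_*}\longrightarrow-\infty\qquad\text{as }\sigma\downarrow z_*.
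\end{equation}
Suppose that $P\in\WR(z)$ is polychromatic. Choose $b$ such that $P(\omega_{]0,b]}\in\Poly)\ge1/2$, and put $\delta=1/(4b)$. Place $\lfloor2n/b\rfloor$ disjoint intervals of length $b$ in $\Lambda_n$. With probability at least $1/3$, at least a quarter of them contain centres of two colours. Each such interval contains a gap between two components of $\omega_{\Lambda_n}$.

Let $E_n$ be the event that $\omega_{\Lambda_n}$ has at least $\delta n$ components and that all its radii are smaller than $\eps n$. By Lemma \ref{l:screen}(a), for every $\eps\in\,]0,1/8]$ we have $P(E_n)\ge1/4$ for large $n$. On $E_n$ the balls lie in an open interval of length $2(1+\eps)n$. By \eqref{e:Wm} and the bound $Z_{\Lambda_n}\ge e^{-2(z-z_*)n}$,
\[
\gamma_{\Lambda_n}(E_n)\le\frac1{1-R(\sigma)}\exp\Big(n\big[2(\sigma-z_*)+2\eps\sigma+\delta\log R(\sigma)\big]\Big).
\]
By \eqref{e:slope}, the square bracket is negative if we take $\sigma$ close to $z_*$ and then $\eps$ small. Then \eqref{e:ent} and \eqref{e:gap} give $\I_z(P)>\phi(z)$, which contradicts Proposition \ref{p:var}. The theorem is proved.

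\begin{thebibliography}{99}
\small
\bibitem{vdB} J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152 (1993), 161--166.
\bibitem{BL} S. Betsch and G. Last. On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential. arXiv:2108.06303.
\bibitem{CCK} J. T. Chayes, L. Chayes and R. Koteck\'y. The analysis of the Widom-Rowlinson model by stochastic geometric methods. \emph{Comm. Math. Phys.} 172 (1995), 551--569.
\bibitem{DH15} D. Dereudre and P. Houdebert. Infinite volume continuum random cluster model. \emph{Electron. J. Probab.} 20 (2015). arXiv:1507.02891.
\bibitem{DH} D. Dereudre and P. Houdebert. Phase transition for continuum Widom-Rowlinson model with random radii. \emph{J. Stat. Phys.} 174 (2019). arXiv:1712.01729.
\bibitem{Fisher} M. E. Fisher. Walks, walls, wetting, and melting. \emph{J. Stat. Phys.} 34 (1984), 667--729.
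\bibitem{FS} J. Fr\"ohlich and T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.} 84 (1982), 87--101.
\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.
\bibitem{GH} H.-O. Georgii and O. H\"aggstr\"om. Phase transition in continuum Potts models. \emph{Comm. Math. Phys.} 181 (1996), 507--528.
\bibitem{GZ} H.-O. Georgii and H. Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields} 96 (1993), 177--204.
\bibitem{Hall} P. Hall. \emph{Introduction to the Theory of Coverage Processes}. Wiley, 1988.
\bibitem{HTH} C. Hofer-Temmel and P. Houdebert. Disagreement percolation for Gibbs ball models. arXiv:1709.04286.
\bibitem{H} P. Houdebert. Percolation results for the continuum random cluster model. \emph{Adv. in Appl. Probab.} 50 (2018). arXiv:1610.07391.
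\bibitem{Kneser} M. Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.} 5 (1951), 241--251.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Ruelle} D. Ruelle. Existence of a phase transition in a continuous classical system. \emph{Phys. Rev. Lett.} 27 (1971), 1040--1041.
\bibitem{Stacho} L. L. Stach\'o. On the volume function of parallel sets. \emph{Acta Sci. Math. (Szeged)} 38 (1976), 365--374.
\bibitem{WR} B. Widom and J. S. Rowlinson. New model for the study of liquid-vapor phase transitions. \emph{J. Chem. Phys.} 52 (1970), 1670--1684.
\end{thebibliography}
\end{document}
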